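# Optimal rates in the edge CLT for the log determinant of Wigner ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the speed of convergence in the central limit theorem for $\log|\det(W_N-E)|$, where $W_N$ is a real or complex Wigner matrix and $E$ is within $N^{-\delta}$ of the edge of the semicircle law. The entries may be discrete, need not match Gaussian moments, and need only have tails $O(x^{-4})$. Up to a term of order $(\log N)^{-3/2}$, the Kolmogorov distance to the nearest normal law has the order of an explicit sum over the entries. The distance is $O((\log N)^{-3/2})$ if the tails are $O(x^{-4}(\log x)^{-3/2})$. Neither this rate nor this tail condition can be improved, and a finite fourth moment alone gives no rate. The proofs rest on an approximation of the law of the log determinant with polynomially small error, which also yields a local limit theorem.

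## 1. Introduction

Let $W=(\xi_{ij}/\sqrt N)$ be an $N\times N$ complex Hermitian ($\alpha=1$) or real symmetric ($\alpha=2$) matrix. The entries $\xi_{ij}$, $i\le j$, are independent and centered, and their laws may depend on $i,j,N$. We assume that for a constant $C_0$ and all $i<j$,
$$
\mathbf E|\xi_{ij}|^2=1,\qquad \mathbf P(|\xi_{ij}|>x)\le C_0x^{-4},\qquad \mathbf E\xi_{ii}^2\le C_0,\qquad \mathbf E\xi_{ij}^2=0\ \text{ if }\alpha=1. \tag{W}
$$
Our subject is $L_N=\log|\det(W-E)|$ for $E$ near $2$.

Johnstone, Klochkov, Onatski and Pavlyshyn [10] proved that $L_N$ is asymptotically normal, with variance $\frac\alpha3\log N$, when $E=2+\sigma_NN^{-2/3}$ and $-\gamma\le\sigma_N\ll\log^2N$. They assume that all moments are bounded and that the off-diagonal moments match GUE or GOE to third order. Their theorem is used in tests for critically spiked models and in the spherical Sherrington–Kirkpatrick model. Since the variance grows only logarithmically, the error of the normal approximation is of real interest.

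We estimate this error in the wider range
$$|E-2|\le N^{-\delta}, \tag{1}$$
where $\delta>0$ is fixed and arbitrarily small. We may take $\delta\le1/10$. Let $\rho$ be the semicircle law and put
$$
\kappa=|E-2|+N^{-2/3},\qquad h=\begin{cases}\kappa,&E\ge2,\\ 1/(N\sqrt\kappa),&E<2,\end{cases}
$$
$$
\mu=N\int\log|E-x|\,\rho(dx)+\frac{\alpha-1}4\log\kappa,\qquad \tau^2=\frac\alpha2\log\frac1h\asymp\log N .
$$
The entries enter through the independent variables
$$Y_{ij}=\log\big|1-|W_{ij}|^2\big|\quad(i<j),\qquad Y_{ii}=\log|1-W_{ii}|,$$
which may equal $-\infty$. Writing $e$ for a pair $i\le j$, set
$$
S=\sum_eY_e,\qquad \bar Y_e=Y_e\mathbf 1\{|Y_e|\le\tau\},\qquad \Delta_N=\sum_e\mathbf E\min\big(|Y_e|^3/\tau^3,\,1\big).
$$
Let $G$ be a GUE or GOE matrix with the same $\alpha$ and scaling, independent of $W$, and let
$$\Gamma=\log|\det(G-E)|+\operatorname{tr}G+\tfrac12\operatorname{tr}G^2+\tfrac{\alpha+1}4 .$$
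Denote the cumulants of $\Gamma$ by $k_1,k_2,\dots$. The refined centering and scaling are
$$\tilde\mu=k_1+\sum_e\mathbf E\bar Y_e,\qquad \tilde\tau^2=k_2+\sum_e\operatorname{Var}\bar Y_e .$$
Finally, the distance to the nearest normal law is
$$d_N=\inf_{a\in\mathbb R,\ b>0}\ \sup_x|\mathbf P(L_N\le a+bx)-\Phi(x)| .$$

**Theorem 1.** *Assume (W) and (1). There are $c,C>0$, depending only on $C_0$ and $\delta$, such that the following hold for large $N$.*

*(i) $\ \sup_x|\mathbf P(L_N\le\tilde\mu+\tilde\tau x)-\Phi(x)|\le C(\tau^{-3}+\Delta_N)$.*

*(ii) If $\Delta_N\le c$, then $d_N\ge c\Delta_N-C\tau^{-3}$.*

*(iii) Suppose that $x^4\mathbf P(|\xi_{ij}|>x)$, $i<j$, and $\mathbf E[\xi_{ii}^2;|\xi_{ii}|>x]$ tend to $0$ as $x\to\infty$, uniformly in $i,j,N$. There is an absolute constant $\sigma_0$ such that, for $E=2+\sigma N^{-2/3}$ with $\sigma\ge\sigma_0$ fixed,*
$$d_N\asymp(\log N)^{-3/2}+\Delta_N .$$

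*(iv) If also $\mathbf E|\xi_{ij}|^4\le C_0$ for $i<j$, then $\ \sup_x|\mathbf P(L_N\le\mu+\tau x)-\Phi(x)|\le C(\tau^{-1}+\Delta_N^{1/3})$.*

In the setting of [10] we have $\Delta_N=O(\tau^{-3})$, and $\mu,\tau^2$ differ from the constants used there by $O(\log\log N)$. So (iv) contains the main theorem of [10]. By (i) and (ii), when $\Delta_N\to0$, the bound $d_N=O((\log N)^{-3/2})$ holds if and only if $\Delta_N=O((\log N)^{-3/2})$.

Theorem 1 is deduced from a much more precise approximation.

**Theorem 2.** *Assume (W) and (1). There is $c>0$ such that*
$$\sup_x|\mathbf P(L_N\le x)-\mathbf P(\Gamma+S\le x)|\lesssim N^{-c}+\sum_e\mathbf P(Y_e<-c\log N).$$
*The supremum over $x\ge\tilde\mu-c\log N$ is also $O((\log N)^{-K})$ for every $K$.*

### 1.1. Two consequences

The first consequence identifies the tail condition for the best rate.

**Corollary 3.** *Assume (W) and (1). If, uniformly in $i<j$ and $N$,*
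$$\mathbf P(|\xi_{ij}|>x)=O\big(x^{-4}(\log x)^{-3/2}\big),\qquad \mathbf P(|\xi_{ii}|>x)=O\big(x^{-2}(\log x)^{-3/2}\big),$$
*then $d_N=O((\log N)^{-3/2})$. This fails if the exponent $3/2$ in the first condition is lowered. For any $\epsilon_N\to0$ there is a fixed entry law with finite fourth moment for which $d_N\ge\epsilon_N$ infinitely often.*

The obstruction is an entry of $W$ of modulus very close to $1$. Such an entry acts as a critical spike and lowers $L_N$ by a multiple of $\log N$.

The second consequence is a local limit theorem. It applies, for instance, to matrices of random signs.

**Corollary 4.** *Assume (W) and (1), and fix $K$. Uniformly in $x\ge\tilde\mu-c\log N$ and $\tau^{-K}\le u\le1$,*
$$\mathbf P(x<L_N\le x+u)=\frac u{\tilde\tau}\Big[\Phi'\Big(\frac{x-\tilde\mu}{\tilde\tau}\Big)+O(\tau^{-1}+\Delta_N)\Big].$$

We do not treat fixed $E$ in the bulk. We also do not prove (iii) for every $\sigma$. That would follow if $k_3$ stayed negative and bounded away from zero, which we show only for large fixed $\sigma$.

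### 1.2. Outline of approach

*Gaussian ensembles.* We remove from $\Gamma$ a smoothed version of the log determinant at height $\eta$ above $E$, and let $\eta$ grow from $h$ to infinity. The loop equation gives a differential equation in $\eta$ for the characteristic function of what is left. The smoothing is chosen so that the vector field in the loop equation vanishes at $E$. The logarithmic singularity then does no harm, and the errors are integrable over all scales. As a result, the cumulants $k_3,k_4,\dots$ are bounded.

*Extension to the Wigner case.* Near the edge the resolvent is close to $-I$. Inserting an entry $W_e$ therefore changes the log determinant by about $Y_e$, so $L_N-S$ is insensitive to single entries. Lindeberg swapping shows that it is asymptotically distributed as $\Gamma$ and independent of $S$. Third moments need not match, because the third order terms are odd under a sign change of one row and column. The few large entries are handled as a low rank perturbation.

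### 1.3. Related work

Tao and Vu [17] proved the CLT at $E=0$ under four moment matching, and Bourgade and Mody [2] removed the matching. For $\beta$-ensembles, the CLT at the edge follows from Lambert and Paquette [11], and Bourgade, Mody and Pain [3] cover the whole spectrum. The closest result for Wigner matrices is that of Mody [14]. He proves the CLT, without moment matching, for generalized Wigner matrices with subexponential entries, in the bulk and for $2-N^{-\delta}<E\le2$. The CLTs in [3, 10, 14] come with no rate.

Rates are known for the GUE determinant at $E=0$ [4], for compact groups [6], and for smooth linear statistics of Wigner matrices [1]. For GUE, Wu, Xu and Zhao [18] obtain Painlevé asymptotics for a root singularity at the edge. Liu, Shao, Shi and Xu [13] recently proved the rate $(\log N)^{-3/2}$ for non-symmetric matrices with independent entries, bounded densities and bounded fourth moments. Their sharpness examples also use entries of size $\sqrt N$. Corollary 3 shows that at the Hermitian edge a fourth moment does not suffice.

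Several tools are borrowed. Loop equations for CLTs go back to Johansson [9], and we rely on the local law of [3]. Swapping at a submicroscopic height follows [10, 17]. The separation of large entries is due to Lee and Yin [12], and our weak local law is proved as in [5, 8]. The sign change argument is a variant of the unmatched index estimates of Schnelli and Xu [16]. The lower bound follows Hall's leading term method [7].

### 1.4. Organization and some notation

Section 2 states the Gaussian results and Section 3 proves them, except for a third cumulant computation given in the Appendix. Section 4 proves Theorem 2. Section 5 proves Theorem 1 and the corollaries.

We write $a\lesssim b$ if $a\le Cb$ for large $N$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on $C_0$, $\delta$ and the order of a moment or derivative, and $c>0$ may change from line to line. The $L^p$ norm is $\|\cdot\|_p$, with $p$ fixed but arbitrary. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(N^{-K})$ for every $K$.

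## 2. G(U/O)E: cumulants and Edgeworth expansion

Let $\varphi(t)=\mathbf Ee^{\mathrm it\Gamma}$.

**Proposition 5.** *Uniformly in the range (1):*

*(i) $k_1=\mu+N/2+O(1)$ and $k_2=\tau^2+O(1)$. On a fixed interval $[-t_0,t_0]$, $\varphi$ does not vanish, and each derivative of $\log\varphi$ of order at least $3$ is $O(1)$.*

*(ii) $|\varphi(t)|\lesssim N^{-ct^2}+(1+t^2)N^{-1/2}$ for all real $t$.*

*(iii) For $E=2+\sigma N^{-2/3}$, $\ \lim_{\sigma\to\infty}\limsup_{N\to\infty}|\sigma^{3/2}k_3+\alpha^2/2|=0$.*

Two standard consequences will be used. Apply Esseen's smoothing lemma [15, Ch. V], expanding $\log\varphi$ on $[-t_0,t_0]$ and using (ii) for $t_0\le|t|\le N^c$. For each $K$ we get
$$
\mathbf P(\Gamma\le k_1+\sqrt{k_2}\,x)=\Phi(x)-\frac{k_3}{6k_2^{3/2}}\Phi'''(x)+\tau^{-4}\Pi_K(x)\Phi'(x)+O(\tau^{-K}), \tag{2}
$$
where $\Pi_K$ is a polynomial with bounded degree and coefficients. Next, Esseen's concentration inequality $\mathbf P(|\Gamma-x|\le u)\lesssim u\int_{|t|\le1/u}|\varphi|$ [15, Ch. III] and (ii) give
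$$\sup_x\mathbf P(|\Gamma-x|\le u)\lesssim u+N^{-c}. \tag{3}$$

## 3. Proofs for Gaussian ensembles

### 3.1. Preliminaries

The eigenvalues $\lambda_j$ of $G$ have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^{2/\alpha}\exp(-N\sum\lambda_j^2/2\alpha)$. Let $s$ and $m$ be the Stieltjes transforms of the empirical law and of $\rho$, and let $b(z)=z+2m(z)=\sqrt{z^2-4}$. Put
$$X(f)=\sum_jf(\lambda_j)-N\int f\,d\rho,$$
$$D(z)=X\Big(\frac1{x-z}\Big),\qquad \mathcal L(z)=X(\log(z-x)),\qquad P=X\Big(x+\frac{x^2}2\Big).$$
Then $\mathcal L'=-D$ and $\|P\|_p\lesssim1$. Also
$$\Gamma=N\int\log|E-x|\,d\rho+\frac N2+\frac{\alpha+1}4+U_\infty,\qquad U_\infty:=\operatorname{Re}\mathcal L(E)+P. \tag{4}$$

*Loop equation.* Integration by parts with the vector field $1/(x-z)$ gives, for smooth $F=F(\lambda)$,
$$\mathbf E\big[\big(bD+N^{-1}D^2+(\alpha-1)s'\big)(z)\,F\big]=\frac\alpha N\,\mathbf E\sum_j\frac{\partial_jF}{\lambda_j-z}. \tag{5}$$

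*Local law.* Let $\mathcal T=\{z\notin\mathbb R:|\operatorname{Re}z|\le2+|\operatorname{Im}z|\}$. Then
$$\|D(z)\|_p\lesssim\min\big(|\operatorname{Im}z|^{-1},|\operatorname{Im}z|^{-2}\big),\qquad z\in\mathcal T. \tag{6}$$
For $|\operatorname{Im}z|$ below a constant this is [3, Theorem 1.1]. For larger $\eta=\operatorname{Im}z$, Gaussian concentration gives $\|D-\mathbf ED\|_p\lesssim\eta^{-2}$. Then (5) with $F=1$ gives $(z+m+\mathbf Es)\,\mathbf ED=O(\eta^{-2})$, and the first factor has imaginary part at least $\eta$.

*One-point function.* By the edge bounds in [10, Section 4.2.1], the mean eigenvalue density $\rho_N$, normalized to mass one, satisfies
$$\rho_N(x)\lesssim(|x-2|+N^{-2/3})^{1/2}\ \ (x\ge2-N^{-\delta/2}),\qquad \rho_N(2+uN^{-2/3})\lesssim N^{-1/3}e^{-u}\ \ (u\ge0). \tag{7}$$
In particular $\mathbf P(\min_j|\lambda_j-E|\le uh)\lesssim u$ for all $u>0$. Hence
$$\Big\|\max_j\log_+\frac h{|\lambda_j-E|}\Big\|_p\lesssim1. \tag{8}$$

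### 3.2. Step one: the smallest scale

**Lemma 6.** *Let $r\ge N^{-2/3}$ and $\mathcal W_r=\{\operatorname{Re}\zeta\le2-|\operatorname{Im}\zeta|\}\cup\{|\zeta-2|\le r/4\}$. Let $Q$ be defined almost everywhere on $\mathbb R$ and holomorphic near $\mathcal W_r$, with $|Q(\zeta)|\le r/(r+|\zeta-2|)$ on $\mathcal W_r$. Then*
$$\|X(Q)\|_p\lesssim1+\Big\|\max_{\lambda_j>2+r/4}|Q(\lambda_j)|\Big\|_{2p}.$$

*Proof.* The number $n$ of eigenvalues above $2$ has bounded moments. Indeed, let $u_k=2^kN^{-2/3}$. By (6) at $2+\mathrm iu_k$, the number of eigenvalues in $(2,2+u_k]$ has $L^{2p}$ norm $O(2^{3k/2})$. By (7), $(2+u_k/2,2+u_k]$ is occupied with probability $O(\exp(-2^{k-1}))$. Now apply Cauchy–Schwarz and sum over $k$.

Let $Q_1(\zeta)=Q(\zeta)+\mathrm irQ(2)/(\zeta-2-\mathrm ir)$. By (6), $\|X(Q-Q_1)\|_p\lesssim1$. Since $Q_1(2)=0$, we have $|Q_1|\lesssim\min(u/r,r/u)$ on the rays $2-u\pm\mathrm iu$, $u>0$, which lie in $\mathcal T$. Cauchy's formula writes $X(Q_1\mathbf 1_{x<2})$ as a constant times the integral of $Q_1D$ along these rays. So its norm is $\lesssim\int_0^\infty\min(u/r,r/u)\,du/u\lesssim1$. The eigenvalues above $2$ contribute at most $n\,(C+\max_{\lambda_j>2+r/4}|Q(\lambda_j)|)$. ∎

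**Lemma 7.** *With $\eta_0=4h$, $\ \|\operatorname{Re}\mathcal L(E)-\operatorname{Re}\mathcal L(E+\mathrm i\eta_0)\|_p\lesssim1$.*

*Proof.* The difference is $-X(Q)$ with $Q(x)=\frac12\log(1+\eta_0^2/(x-E)^2)$. If $E>2+N^{-2/3}$, apply Lemma 6 with $r=E-2\asymp h$, and use (8). Otherwise $Nh\sqrt\kappa\lesssim1$, so $N\int Q\,d\rho\lesssim1$. Moreover
$$0\le\sum_jQ(\lambda_j)\lesssim N\eta_0\operatorname{Im}s(E+\mathrm i\eta_0)\Big(1+\max_j\log_+\frac h{|\lambda_j-E|}\Big).$$
Both factors have bounded moments, by (6) and (8). ∎

### 3.3. Step two: a flow through the scales

For $\eta\ge\eta_0$ write $z=E+\mathrm i\eta$. The disc of radius $\eta/4$ about $z$ lies in $\mathcal T$, so (6) bounds the derivatives of $D$ at $z$ as well. We use $N|b|h\gtrsim1$ and the standard facts
$$|b|\asymp(\kappa+\eta)^{1/2}+\eta,\qquad m'=-\frac mb,\qquad 1-|m|^2=\frac{\eta|m|^2}{\operatorname{Im}m}\gtrsim\frac\eta{|b|},\qquad \operatorname{Im}m\asymp|b|\ \text{ if }\eta\le1. \tag{9}$$
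Define
$$g(\eta)=-\int_\eta^\infty\operatorname{Re}\frac1{b(E+\mathrm iu)}\,\frac{du}u .$$
Then $|g(\eta)|\lesssim1/|b(z)|$. This is immediate if $\eta\ge\kappa$. Otherwise $E<2-N^{-2/3}$ and $b(E+\mathrm i0)$ is imaginary, so $|\operatorname{Re}(1/b(E+\mathrm iu))|\lesssim u\kappa^{-3/2}$ for $u\le\kappa$, which again gives the bound. Put
$$Z_\eta=\operatorname{Re}\big[\mathcal L(z)+\mathrm i\eta g(\eta)b(z)D(z)\big],\qquad U_\eta=U_\infty-Z_\eta=:X(f_\eta).$$
By (6), $Z_\eta\to0$ in $L^p$ as $\eta\to\infty$. By Lemma 7, $\|U_{\eta_0}\|_p\lesssim1$. Differentiation gives
$$K_\eta:=\partial_\eta U_\eta=\operatorname{Re}\big[\beta_1\,bD+\beta_2\,(bD)'\big],\qquad \beta_1=-\operatorname{Im}\frac1b-\mathrm ig,\qquad \beta_2=\eta g .$$
Here $|\beta_1|+|\beta_2|/\eta\lesssim1/|b|$. Hence $\|K_\eta\|_p\lesssim1/\eta$ and $\|U_\eta\|_p\lesssim\log(\eta/h)$.

In (5), the statistic $K_\eta$ corresponds to the real vector field
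$$\psi_\eta(x)=\operatorname{Re}\Big[\frac{\beta_1}{x-z}+\frac{\beta_2}{(x-z)^2}\Big],\qquad\text{and}\qquad\psi_\eta(E)=\frac g\eta-\frac g\eta=0 .$$
Let $F=e^{\mathrm iX(f)}$, where $f$ is a real multiple of $\log|x-E|$ plus a smooth real function of polynomial growth. Since $\psi_\eta(E)=0$, the product $\psi_\eta(\lambda_j)F$ is locally Lipschitz in $\lambda_j$. So integration by parts remains valid, and it gives
$$\mathbf E[K_\eta F]=\mathbf E\Big[\Big(\dot\nu_\eta+\mathcal E_\eta+\mathrm i\alpha\int\psi_\eta f'\,d\rho+\frac{\mathrm i\alpha}NX(\psi_\eta f')\Big)F\Big], \tag{10}$$
where
$$\dot\nu_\eta=-(\alpha-1)\operatorname{Re}[\beta_1m'+\beta_2m''],\qquad \mathcal E_\eta=-\frac1N\operatorname{Re}\big[(\beta_1+\beta_2\partial_z)(D^2+(\alpha-1)D')\big].$$

By (6), $\|\mathcal E_\eta\|_p\lesssim1/(N|b|\eta^2)\lesssim h/\eta^2$. The function $\psi_\eta f_\eta'$ is rational, is bounded at infinity, and has poles only at $z$ and $\bar z$. On the circles of radius $\eta/4$ about these points it is $O((\eta^{-1}+\eta)/(|b|\eta))$. Cauchy's formula and (6) therefore give
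$$\|\mathcal E_\eta\|_p+N^{-1}\|X(\psi_\eta f_\eta')\|_p\lesssim h/\eta^2. \tag{11}$$

Define
$$\nu(\eta)=\int_{\eta_0}^\eta\dot\nu_u\,du,\qquad v(\eta)=2\alpha\int_{\eta_0}^\eta\!\int\psi_uf_u'\,d\rho\,du,\qquad M_\eta(t)=e^{-\mathrm it\nu(\eta)+t^2v(\eta)/2}\,\mathbf Ee^{\mathrm itU_\eta}.$$
Taking $f=tf_\eta$ in (10), we obtain
$$\partial_\eta M_\eta(t)=e^{t^2v(\eta)/2}\,\mathbf E\Big[\Big(\mathrm it\,\mathcal E_\eta-\frac{\alpha t^2}NX(\psi_\eta f_\eta')\Big)e^{\mathrm it(U_\eta-\nu(\eta))}\Big]. \tag{12}$$

### 3.4. Step three: proof of Proposition 5(i)

We first evaluate $\nu$ and $v$. Since $dz/b=-dm/m$,
$$\int_\eta^\infty\dot\nu_u\,du=\frac{\alpha-1}2\log|1-m^2|-(\alpha-1)\operatorname{Re}[\mathrm i\eta gm']=\frac{\alpha-1}4\log\min(\kappa+\eta,1)+O(1).$$
Thus $\nu(\infty)=\frac{\alpha-1}4\log\kappa+O(1)$ and $|\nu(\eta)|\lesssim\log(\eta/h)$.

Define a bilinear form by $\mathcal C(b(z)D(z),X(f))=\alpha\int f'(x)(x-z)^{-1}\rho(dx)$, with a principal value at $E$ if needed. Use $(m(z)-m(w))/(z-w)=m(z)m(w)/(1-m(z)m(w))$ and integrate in $z$ to get
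$$\mathcal C(\mathcal L(z),\mathcal L(w))=-\alpha\log(1-m(z)m(w)),\qquad \mathcal C(\mathcal L(z),P)=\alpha\big(m(z)-\tfrac12m(z)^2\big). \tag{13}$$
For $\operatorname{Re}\mathcal L(E)$ one averages over $w=E\pm\mathrm i0$. By the symmetry of (13),
$$v(\infty)-v(\eta)=2\,\mathcal C(Z_\eta,U_\infty)-\mathcal C(Z_\eta,Z_\eta).$$

Let $\eta\le1$ and $w\in\{z,E+\mathrm i0\}$. We claim that
$$\big|1-m(z)m(w)\big|\,\big|1-m(z)\overline{m(w)}\big|\asymp\eta .$$
For $w=z$ this follows from (9) and $|1-m^2|=|mb|$. For $w=E+\mathrm i0$ with $E\le2$, the product equals $|m(z)|\eta$. For $E>2$, each factor is $\lesssim\sqrt\eta$ and is at least $1-|m(z)|\gtrsim\sqrt\eta$.

The second term of $Z_\eta$ is $O(\eta)$ times a derivative of $\mathcal L$. It contributes $O(1)$, because $\eta|m'|/(1-|m|)\lesssim1$. For $\eta\ge1$ all terms are $O(1)$. Hence
$$\mathcal C(Z_\eta,U_\infty)=\tfrac\alpha2\log_+\tfrac1\eta+O(1),\qquad \mathcal C(Z_\eta,Z_\eta)=\tfrac\alpha2\log_+\tfrac1\eta+O(1). \tag{14}$$
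Therefore $v(\eta)=\frac\alpha2\log(\min(\eta,1)/h)+O(1)$ and $v(\infty)=\tau^2+O(1)$.

For $|t|\le1$ we have $e^{t^2v(\eta)/2}\lesssim(\eta/h)^{1/2}$. So (11) and (12) give, for each $k$,
$$|\partial_t^k\partial_\eta M_\eta(t)|\lesssim h\eta^{-2}(\eta/h)^{1/2}\log^k(\eta/h).$$
Integrating, we find
$$\sup_{|t|\le1}|\partial_t^k(M_\infty-M_\eta)(t)|\lesssim(h/\eta)^{1/3}. \tag{15}$$
The derivatives of $M_{\eta_0}$ are bounded, because $\|U_{\eta_0}\|_p\lesssim1$. Hence so are those of $M_\infty$. As $M_\infty(0)=1$, the function $\log M_\infty$ has bounded derivatives on a fixed interval about $0$. Together with (4), this proves (i). ∎

### 3.5. Large frequencies: proof of Proposition 5(ii)

By symmetry take $t>0$. Let $\eta=N^{-\delta/2}$, and put
$$Z=Z_\eta-Z_1=\int_\eta^1K_u\,du=:X(f_Z),\qquad C_1=\mathcal C(Z,U_\infty),\qquad C_2=\mathcal C(Z,Z).$$
By (13) and (14), $C_1\asymp C_2\asymp\log N$. Set $\theta_*=tC_1/C_2$ and $y(\theta)=\mathbf E\exp(\mathrm itU_\infty-\mathrm i\theta Z)$.

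Apply (10) at height $u$ with $f=tf_\infty-\theta f_Z$, and integrate over $u\in[\eta,1]$. The function $\psi_uf'$ is bounded at infinity and holomorphic off the segments $E\pm\mathrm i[\eta,1]$. At distance $\eta/4$ from them it is $O(t\eta^{-5})$ for $0\le\theta\le\theta_*$. By Cauchy's formula and (6),
$$y'(\theta)=(-\mathrm i\bar\nu+tC_1-\theta C_2)\,y(\theta)+O\big((1+t)\eta^{-6}/N\big),\qquad \bar\nu=\nu(1)-\nu(\eta)\in\mathbb R .$$
The integrating factor $\exp(\mathrm i\bar\nu\theta-tC_1\theta+\theta^2C_2/2)$ has modulus at most $1$ on $[0,\theta_*]$. Thus
$$|\varphi(t)|=|y(0)|\le e^{-t^2C_1^2/2C_2}+O\big(t(1+t)\eta^{-6}/N\big).$$
Since $\eta^{-6}\le N^{3/10}$, this proves (ii). ∎

## 4. Extension to Wigner matrices

Put
$$q=N^{\delta/300},\qquad \eta_1=N^{-1-\delta/4}\kappa^{-1/2},\qquad z_j=E+\mathrm ij\eta_1\quad(j=1,2).$$
Then $N^{-1+\delta/4}\lesssim\eta_1\le N^{-2/3}$. For a Hermitian matrix $M$, let $\ell_j(M)=\log|\det(M-z_j)|$, and let $Y(M_e)$ and $S(M)$ be defined as for $W$.

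Let $\mathcal A$ be the class of matrices $A$, of the same symmetry as $W$, with independent entries bounded by $1/q$ and such that, for $i<j$ and fixed implied constants,
$$
\begin{gathered}
|\mathbf EA_{ij}|\lesssim q^3N^{-2},\qquad \big|\mathbf E|A_{ij}|^2-N^{-1}\big|\lesssim q^2N^{-2},\qquad |\mathbf EA_{ij}^2|\lesssim q^2N^{-2}\ \text{ if }\alpha=1,\\
\mathbf E|A_{ij}|^3\lesssim N^{-3/2},\qquad \mathbf E|A_{ij}|^4\lesssim N^{-2}\log N,\qquad |\mathbf EA_{ii}|\lesssim q/N,\qquad \mathbf EA_{ii}^2\lesssim1/N .
\end{gathered}
$$
By (W), conditioning each $W_e$ on $|W_e|\le1/q$ gives a member of $\mathcal A$. The same holds for $G$, and the conditioned matrix can be coupled to equal $G$ w.o.p. The class is closed under mixing the entries of two independent members, and under sign changes of entries.

### 4.1. Local law

**Lemma 8.** *Let $A\in\mathcal A$ and $R=(A-z_j)^{-1}$. Then $\max_{a,b}|(R+I)_{ab}|\lesssim q^{-1/3}$ w.o.p., and $\mathbf E|(R+I)_{ab}|^2\lesssim q^{-36}$ for all $a,b$.*

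*Proof.* Let $z=E+\mathrm i\eta$ with $\eta_1\le\eta\le1$, let $R=(A-z)^{-1}$, and now let $s=N^{-1}\operatorname{tr}R$. Write $R^{(a)}$ for the resolvent with row and column $a$ removed. Schur's formulas read $1/R_{aa}=-z-s+\varepsilon_a$ and $R_{ab}=-R_{aa}\varepsilon_{ab}$ for $b\ne a$, where
$$\varepsilon_a=A_{aa}+s-\sum_{j,k}A_{aj}R^{(a)}_{jk}A_{ka},\qquad \varepsilon_{ab}=\sum_jA_{aj}R^{(a)}_{jb}.$$
Let $\Omega_a$ be the event that all entries of $R^{(a)}$ are bounded by $2$. It is independent of row $a$. On $\Omega_a$, Ward's identity gives $N^{-1}\sum_j|R^{(a)}_{jk}|^2\le2/(N\eta)\lesssim N^{-\delta/4}$. Also $|\operatorname{tr}R-\operatorname{tr}R^{(a)}|\lesssim1/\eta$ by interlacing. The nonzero means and inexact variances in row $a$ contribute $O(q^3N^{-1/2})$ in $L^p$. We then have, for $\varepsilon=\varepsilon_a$ or $\varepsilon_{ab}$,
$$\|\mathbf 1_{\Omega_a}\varepsilon\|_2\lesssim N^{-\delta/8},\qquad \|\mathbf 1_{\Omega_a}\varepsilon\|_p\lesssim1/q. \tag{16}$$
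The first bound is a variance computation. The second follows from Rosenthal's inequality for the centered entries $x_j$ of the row,
$$\Big\|\sum_jx_jv_j\Big\|_p\lesssim\Big(N^{-1}\sum_j|v_j|^2\Big)^{1/2}+q^{-1}\max_j|v_j| .$$
It is used once for $\varepsilon_{ab}$, once with $|x_j|^2-\mathbf E|x_j|^2$ for the diagonal of the quadratic form, and twice, after decoupling, for the rest. In particular, w.o.p., $|\varepsilon|\le q^{-2/3}$ on $\Omega_a$.

Suppose that all $|R_{aa}|\le2$, and let $\bar\varepsilon=N^{-1}\sum_a|\varepsilon_a|$. Averaging the formula for $R_{aa}$ gives $|s-m|\,|s-1/m|\le2\bar\varepsilon$. If $|s-1/m|\le(2\bar\varepsilon)^{1/2}$, then $\operatorname{Im}m\le(2\bar\varepsilon)^{1/2}$, because $\operatorname{Im}s>0$. Also $|m-1/m|\lesssim\operatorname{Im}m+|E-2|^{1/2}$. So in either case $|s-m|\lesssim\bar\varepsilon^{1/2}+N^{-\delta/2}$, and
$$|R_{aa}-m|\lesssim\bar\varepsilon^{1/2}+|\varepsilon_a|+N^{-\delta/2},\qquad |R_{ab}|\le2|\varepsilon_{ab}|. \tag{17}$$

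The events $\Omega_a$ and the bounds $|R_{aa}|\le2$ hold automatically at $\eta=1$. They also hold whenever $\max|(R-mI)_{ab}|\le1/10$, since $R^{(a)}_{jk}=R_{jk}-R_{ja}R_{ak}/R_{aa}$ and $|m|\ge2/5$. In both cases (17) shows that this maximum is $O(q^{-1/3})$, apart from an event of probability $O(N^{-K})$. As $R$ and $m$ are $N^2$-Lipschitz in $\eta$, we can descend from $\eta=1$ in steps of at most $N^{-3}$. This proves the first claim, because $|m(z_j)+1|\lesssim N^{-\delta/2}$. The second follows from (16), (17) and $N^{-\delta/8}\le q^{-36}$. ∎

By the resolvent expansion, the first bound persists if two entries are replaced by arbitrary numbers of modulus at most $1/q$. The second persists if one entry is set to zero. Since $\|R\|\le N$, exceptional events are negligible below.

### 4.2. Lindeberg swapping

For real $t_1,t_2,t_3$, put $T=1+|t_1|+|t_2|+|t_3|$ and $\Theta(M)=\sum_{j=1}^2t_j(\ell_j(M)-S(M))$.

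**Proposition 9.** *For independent $A,A'\in\mathcal A$,*
$$\big|\mathbf Ee^{\mathrm i\Theta(A)+\mathrm it_3S(A)}-\mathbf Ee^{\mathrm i\Theta(A')}\,\mathbf Ee^{\mathrm it_3S(A)}\big|\lesssim T^7q^{-1/4}.$$

*Proof.* Replace the entries of $A$ by those of $A'$ one at a time inside $\Theta$, leaving $S(A)$ untouched. At the step $e=(a,b)$, let $Q$ be the current matrix with entry $e$ set to zero, and let $Q_x$ have $x$ in that position. Put
$$w_e=e^{\mathrm it_3Y(A_e)},\qquad \Xi=e^{\mathrm i\Theta(Q)}\prod_{e'\ne e}w_{e'} .$$
The pair $(Q,\Xi)$ is independent of $(A_e,A'_e)$.

*Off-diagonal steps.* Let $a<b$ and $R=(Q-z_j)^{-1}$. The rank two determinant formula gives
$$\Theta(Q_x)-\Theta(Q)=\sum_jt_j\log\Big|1+\frac{xR_{ba}+\bar xR_{ab}+|x|^2\omega}{1-|x|^2}\Big|,\qquad \omega=1+R_{ab}R_{ba}-R_{aa}R_{bb}.$$
By Lemma 8, $R_{ab}$, $R_{ba}$ and $\omega$ are $O(q^{-1/3})$ w.o.p. So for $|x|\le1/q$,
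$$e^{\mathrm i(\Theta(Q_x)-\Theta(Q))}=1+\sum_{1\le k+l\le3}c_{kl}\,x^k\bar x^l+O(T^4q^{-1/3}|x|^4).$$
The $c_{kl}$ are polynomials without constant term in $R_{ab},R_{ba},\omega$ and their conjugates, with coefficients $O(T^{k+l})$. The remainder contributes $O(T^4q^{-1/3}N^{-2}\log N)$ to the step. The term $(k,l)$ contributes $\mathbf E[\Xi c_{kl}]$ times
$$\mathbf E\big[w_eA_e^k\bar A_e^l\big]-\mathbf Ew_e\;\mathbf E\big[(A_e')^k(\bar A_e')^l\big].$$
Since $w_e=1+O(T|A_e|^2)$, this factor is $O(Tq^2N^{-2})$ when $k+l=2$, and $O(TN^{-3/2})$ when $k+l$ is odd. For $k+l=2$, Lemma 8 gives $\mathbf E|c_{kl}|\lesssim T^2q^{-18}$, which is enough.

For odd $k+l$, each monomial $\Pi$ in the resolvent entries that occurs in $c_{kl}$ has an odd number of off-diagonal factors. We claim that
$$|\mathbf E[\Xi\,\Pi]|\lesssim T^3q^{-1/3}N^{-1/2}. \tag{18}$$
Changing the signs of all $Q_{aj}$, $j\ne a$, preserves $\Theta(Q)$ and reverses the sign of $\Pi$. So $2\mathbf E[\Xi\Pi]$ is the sum of the changes in expectation produced by making these sign changes one at a time.

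Fix $j\notin\{a,b\}$, and regard $e^{\mathrm i\Theta}\Pi$ as a function of $x=Q_{aj}$. Every term in every derivative of $R_{ab}$ contains a factor $R_{ab}$ or $R_{jb}$, and similarly for $R_{ba}$. Hence, w.o.p., the derivatives of $e^{\mathrm i\Theta}\Pi$ of order $k\le3$ are $O(T^kq^{-1/3})$. Even orders cancel when $x$ is replaced by $-x$. Also $|\mathbf E[w_{aj}x]|\lesssim TN^{-3/2}$ and $\mathbf E|x|^3\lesssim N^{-3/2}$. Each sign change thus costs $O(T^3q^{-1/3}N^{-3/2})$, and (18) follows.

Altogether an off-diagonal step costs $O(T^7q^{-1/3}N^{-2}\log N)$.

*Diagonal steps.* If $a=b$, then
$$\Theta(Q_x)-\Theta(Q)=\sum_jt_j\log\Big|1+\frac{x(1+R_{aa})}{1-x}\Big| .$$
Expand the exponential to first order. The linear coefficient has mean modulus $O(Tq^{-18})$, and $|\mathbf E[w_eA_e]|+|\mathbf EA_e'|\lesssim Tq/N$. The remainder is $O(T^2q^{-1/3}x^2)$. So the step costs $O(T^2q^{-1/3}/N)$.

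Summing over $e$ proves the proposition. ∎

### 4.3. Return to the real axis

For any Hermitian $M$, let $\ell(M)=\log|\det(M-E)|$. Then
$$\ell(M)\le\ell_1(M)\le\ell_2(M),\qquad\text{and}\qquad \ell_1-\ell\lesssim\ell_2-\ell_1\ \text{ whenever }\ \ell_2-\ell_1\le\tfrac13. \tag{19}$$
Indeed, an eigenvalue at distance $u$ from $E$ contributes $\frac12\log(1+3\eta_1^2/(u^2+\eta_1^2))$ to $\ell_2-\ell_1$. This exceeds $\frac13$ if $u\le\eta_1$, and is $\gtrsim\eta_1^2/u^2$ otherwise.

**Lemma 10.** *Let $A\in\mathcal A$ be independent of $\Gamma$. For some $c>0$,*
$$\mathbf P\big(\ell_2(A)-\ell_1(A)>N^{-c}\big)\lesssim N^{-c},\qquad \sup_x\big|\mathbf P(\ell_1(A)\le x)-\mathbf P(\Gamma+S(A)\le x)\big|\lesssim N^{-c}.$$

*Proof.* Take for $A'$ the conditioned version of $G$. By (7),
$$\mathbf E[\ell_2(G)-\ell_1(G)]\lesssim N\int\frac{\eta_1^2\,\rho_N(x)\,dx}{(x-E)^2+\eta_1^2}\lesssim N\eta_1\sqrt\kappa+N^{1+\delta}\eta_1^2\lesssim N^{-\delta/4}.$$
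Apply Proposition 9 with $(t_1,t_2,t_3)=(-t,t,0)$, together with the inequality $\mathbf P(|V|>2/u)\le u^{-1}\int_{-u}^u(1-\mathbf Ee^{\mathrm itV})\,dt$ for $u=q^{1/56}$. This gives the first claim.

Next, $\sum_{i<j}|G_{ij}|^4=\frac{\alpha+1}2+O(N^{-1})$ in $L^1$. Taylor expansion of the logarithms therefore gives
$$S(G)=-\operatorname{tr}G-\tfrac12\operatorname{tr}G^2-\tfrac{\alpha+1}4+O(N^{-c})$$
with probability $1-O(N^{-c})$. By (19), $\ell_1(G)-S(G)=\Gamma+O(N^{-c})$ with such probability. Proposition 9 with $(t_1,t_2,t_3)=(t,0,t)$ now shows that the characteristic functions of $\ell_1(A)$ and $\Gamma+S(A)$ differ by $O((1+|t|)^7N^{-c})$. They also differ by $O(|t|N^2)$, by a crude first moment bound.

For distribution functions $F_1,F_2$ with characteristic functions $\varphi_1,\varphi_2$, the smoothing inequality [15, Ch. V] gives
$$\sup|F_1-F_2|\lesssim\int_{-u}^u\frac{|\varphi_1-\varphi_2|}{|t|}\,dt+\sup_x\,[F_2(x+C/u)-F_2(x)] .$$
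Take for $u$ a small power of $N$, and bound the last term by (3). ∎

### 4.4. Large entries: proof of Theorem 2

Construct $W$ from independent variables $A_e,B_e,\chi_e$. Here $A_e$ and $B_e$ have the law of $W_e$ conditioned on $|W_e|\le1/q$ and on $|W_e|>1/q$, and $\chi_e$ is Bernoulli with mean $\mathbf P(|W_e|>1/q)$. Set $W_e=B_e$ for $e\in\mathcal B:=\{e:\chi_e=1\}$, and $W_e=A_e$ otherwise. Then $A\in\mathcal A$.

By (W), with probability $1-O(1/q)$ the set $\mathcal B$ has at most $q^5$ elements, no two of them share an index, and $|B_e|\le q$ on $\mathcal B$. Let $\mathcal I$ be the set of indices involved. Let $B$ and $A_{\mathcal B}$ be the $\mathcal I\times\mathcal I$ Hermitian matrices that carry $B_e$ and $A_e$ at the positions $e\in\mathcal B$, and zero elsewhere.

Since $\mathcal I$ is independent of $A$, Lemma 8 and Markov's inequality show that $(R+I)_{\mathcal I\mathcal I}$ and $A_{\mathcal B}$ have Hilbert–Schmidt norm at most $q^{-12}$ with probability $1-O(1/q)$. Here $R=(A-z_j)^{-1}$, $j=1,2$. On these events,
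$$\frac{\det(W-z_j)}{\det(A-z_j)}=\det\big(I+(B-A_{\mathcal B})R_{\mathcal I\mathcal I}\big)=\det(I-B+\mathcal R),\qquad\|\mathcal R\|\lesssim q^{-11}.$$
The eigenvalues of $I-B$ are $1\pm|B_e|$ for off-diagonal $e$ and $1-B_e$ for diagonal $e$. The perturbation $\mathcal R$ moves each singular value by $O(q^{-11})$.

Let $\tilde Y_e=\max(Y_e,-3\log q)$, and let $\mathcal K$ be the event that some $Y_e<-3\log q$. It depends only on the variables $\chi_e,B_e$. Off $\mathcal K$, all singular values of $I-B$ are at least $q^{-3}/3$. Hence
$$\ell_j(W)\le\ell_j(A)+\sum_{e\in\mathcal B}\tilde Y_e+O(q^{-3}),\qquad\text{with equality off }\mathcal K. \tag{20}$$
Also $S(A)+\sum_{e\in\mathcal B}\tilde Y_e=\sum_e\tilde Y_e+O(q^{-3})$, and $\sum_e\tilde Y_e=S$ off $\mathcal K$.

By (19), (20) and the first part of Lemma 10, outside an event of probability $O(N^{-c})$,
$$L_N\le\ell_1(A)+\sum_{e\in\mathcal B}\tilde Y_e+O(N^{-c}),\qquad\text{with equality off }\mathcal K .$$
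Condition on the $\chi_e,B_e$ and apply the second part of Lemma 10. The shifts of size $N^{-c}$ are absorbed by (3). Uniformly in $x$, we obtain
$$\mathbf P(L_N\le x,\mathcal K^c)=\mathbf P(\Gamma+S\le x,\mathcal K^c)+O(N^{-c}),$$
$$\mathbf P(L_N>x,\mathcal K)\le\mathbf P\Big(\Gamma+\sum_e\tilde Y_e>x,\ \mathcal K\Big)+O(N^{-c}).$$
The first relation proves the first claim of the theorem.

Since $S\le\sum\tilde Y_e$, the second claim will follow if the last probability is $O(\tau^{-K})$ for $x\ge\tilde\mu-\log q$. By (W),
$$\sum_e\mathbf E\bar Y_e^2\lesssim\tau^2,\qquad\max_e\mathbf E\bar Y_e^2\lesssim\tau^2/N,\qquad\sum_e\mathbf P(Y_e>\tau)\lesssim e^{-2\tau}. \tag{21}$$
On $\mathcal K$, if no $Y_e$ exceeds $\tau$, then $\sum\tilde Y_e\le\sum\bar Y_e-3\log q$. Proposition 5(i) and Rosenthal's inequality give $\|\Gamma+\sum\bar Y_e-\tilde\mu\|_p\lesssim\tau$. As $\log q\asymp\tau^2$, Markov's inequality completes the proof. ∎

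## 5. The distance to the normal law

By (21), $\tilde\tau\asymp\tau$. Direct integration using (W) gives
$$\sum_e\mathbf P(|W_e|>\tfrac12)\lesssim1,\qquad \Delta_N\lesssim\tau^{-3}+\sum_e\mathbf P(|W_e|>\tfrac12),\qquad\sum_e\mathbf E(Y_e)_+^3\lesssim1. \tag{22}$$
Under the hypothesis of Theorem 1(iii), the first and last sums tend to $0$.

### 5.1. The leading term

Put $y_e=Y_e/\tilde\tau$, $\bar y_e=\bar Y_e/\tilde\tau$ and $J=\sum_e(y_e-\mathbf E\bar y_e)$. Let $J^*$ be centered normal with variance $1-k_2/\tilde\tau^2$. For a smooth bounded $H$ with a limit at $-\infty$, let $H^*(y)=\mathbf EH(J^*+y)$ and
$$\mathcal D_eH=\mathbf E\big[H(y_e)-H(0)-H'(0)\bar y_e-\tfrac12H''(0)\bar y_e^2\big].$$
Then $|\mathcal D_eH|\lesssim\|H\|_{C^3}\,\mathbf E\min(|Y_e|^3/\tau^3,1)$.

Replace the $y_e$ one at a time by normal variables with the mean and variance of $\bar y_e$. By (21), the third absolute moments of these normal variables sum to $O(N^{-1/2})$. So
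$$\mathbf EH(J)=H^*(0)+\sum_e\mathcal D_eH_e+O(\|H\|_{C^3}N^{-1/2}),$$
where $H_e(y)=\mathbf EH(J_e+y)$ and $J_e$ is the hybrid sum without its $e$-th random term. The same replacement, applied to $J_e$ and to the derivatives of $H$, gives $\|H_e-H^*\|_{C^3}\lesssim\|H\|_{C^6}(\Delta_N+N^{-1/2})$. Therefore
$$\mathbf EH(J)=H^*(0)+\sum_e\mathcal D_eH^*+O\big(\|H\|_{C^6}(\Delta_N^2+N^{-1/2})\big). \tag{23}$$

Condition on $S$, use (2), and apply (23) to the first two terms of (2). Uniformly in $x$,
$$\mathbf P(\Gamma+S\le\tilde\mu+\tilde\tau x)=\Phi(x)-\frac{k_3}{6\tilde\tau^3}\Phi'''(x)+\sum_e\mathcal D_e[\Phi(x-\cdot)]+O(\Delta_N^2+\tau^{-4}). \tag{24}$$
By Theorem 2, the same expansion holds for $L_N$ when $x\ge-c\tau$.

### 5.2. Proof of Theorem 1

*Part (i).* This follows from (24) and Theorem 2, since $\sum_e\mathbf P(Y_e<-c\log N)\le\Delta_N\lesssim1$.

*Parts (ii) and (iii).* Let $Z$ be standard normal. Choose a bounded function $\vartheta$ with $\vartheta'=-4\sqrt\pi\,(2\Phi'''+\Phi')$, and fix its additive constant so that
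$$\Psi(y):=\mathbf E\vartheta(Z+y)=-\int_0^yu^2e^{-u^2/4}\,du .$$
Then $\Psi(0)=\Psi'(0)=\Psi''(0)=0$ and $\Psi'''(0)=-2$. Also $\Psi(y)\gtrsim\min(|y|^3,1)$ for $y<0$, and $\Psi(y)\ge-y^3/3$ for $y>0$.

Let $L'=(L_N-\tilde\mu)/\tilde\tau$. Integrate the expansion (24) for $L_N$ against $-\vartheta'$. The range $x<-c\tau$ contributes $O(e^{-c\tau^2})$, so
$$\mathbf E\vartheta(L')=-\frac{k_3}{3\tilde\tau^3}+\sum_e\mathbf E\Psi(y_e)+O(\Delta_N^2+\tau^{-4}).$$
Take a normal variable $a+bZ$ within Kolmogorov distance $d_N+\tau^{-4}$ of $L'$. By (i), $|a|+|b-1|\lesssim\tau^{-3}+\Delta_N$ when $\Delta_N$ is small. Since $\Psi'(0)=\Psi''(0)=0$, we get $\mathbf E\vartheta(a+bZ)=O(\tau^{-6}+\Delta_N^2)$. As $\vartheta$ has bounded variation,
$$Cd_N\ge c\Delta_N-\frac{k_3}{3\tilde\tau^3}-C\tau^{-3}\sum_e\mathbf E(Y_e)_+^3-C(\Delta_N^2+\tau^{-4}).$$
Now (ii) follows from (22) and $k_3=O(1)$. In the setting of (iii), $\Delta_N\to0$ and $\sum\mathbf E(Y_e)_+^3\to0$. Moreover $k_3\le-\sigma^{-3/2}/4$ for large $N$, by Proposition 5(iii). This gives the lower bound in (iii), and (i) gives the upper bound.

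*Part (iv).* Suppose the fourth moments are bounded. Taylor expansion shows that the events $|Y_e|\le1$ contribute $-N/2+O(1)$ to $\sum\mathbf E\bar Y_e$ and $O(1)$ to $\sum\mathbf E\bar Y_e^2$. Since $\sum\mathbf P(|Y_e|>1)\lesssim1$, Hölder's inequality gives $\sum\mathbf E[|\bar Y_e|^j;|Y_e|>1]\lesssim\tau^j\Delta_N^{j/3}$ for $j=1,2$. With Proposition 5(i),
$$|\tilde\mu-\mu|\lesssim1+\tau\Delta_N^{1/3},\qquad|\tilde\tau^2-\tau^2|\lesssim1+\tau^2\Delta_N^{2/3}.$$
So (iv) follows from (i). ∎

### 5.3. Proofs of the corollaries

*Corollary 3.* The upper bound follows from Theorem 1(i) and (22).

For the examples, take a zero diagonal. Let $|\xi_{ij}|=\sqrt{N_k}$ with probability $p_k/N_k^2$ for each $k$, where $\sum p_k<1$. Give $|\xi_{ij}|$ one further value, chosen to make the variance one, and attach a uniform sign or phase. The fourth moment is finite, so $\Delta_N\to0$. At $N=N_k$ the $k$-th atom gives $Y_e=-\infty$, so $\Delta_{N_k}\ge p_k/3$. By Theorem 1(ii),
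$$d_{N_k}\ge cp_k-C(\log N_k)^{-3/2}.$$
For $0<a<3/2$, take $N_k=2^{2^k}$ and $p_k=(\log N_k)^{-a}$, starting from a large $k$. The tail is then $O(x^{-4}(\log x)^{-a})$, while $d_{N_k}\gtrsim(\log N_k)^{-a}$. Given $\epsilon_N\downarrow0$, take instead $p_k=(\epsilon_{N_k}+1/\log N_k)^{1/2}$ along a sufficiently sparse sequence $N_k$. ∎

*Corollary 4.* By (2) with remainder $O(\tau^{-K-2})$, uniformly in $y$,
$$\mathbf P(y<\Gamma\le y+u)=\frac u{\sqrt{k_2}}\Big[\Phi'\Big(\frac{y-k_1}{\sqrt{k_2}}\Big)+O(\tau^{-1})\Big].$$
Put $y=x-S$, average using (23), and apply the second part of Theorem 2. ∎

## Appendix. Proof of Proposition 5(iii)

Let $r=E-2=\sigma N^{-2/3}$ with $\sigma$ large, so that $Nr^{3/2}=\sigma^{3/2}$. We let $N\to\infty$ first. Implied constants do not depend on $\sigma$. Put $\eta_\pm=\sigma^{\pm10}r$ and $z_\pm=E+\mathrm i\eta_\pm$, and define
$$V=X(f):=\operatorname{Re}\mathcal L(z_-)-Z_{\eta_+}=\operatorname{Re}\int_{z_-}^{z_+}D(z)\,dz-\operatorname{Re}\big[\mathrm i\eta_+g(\eta_+)(bD)(z_+)\big]. \tag{25}$$

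*Moment bounds.* Call a function, or its linear statistic, *tame* if it is a mixture, of bounded total mass, of products of boundedly many factors $|w-2|/(x-w)$. Here $\operatorname{Re}w=E$ and $\eta_-\le|\operatorname{Im}w|\le\eta_+$. On the real line such a product is at most $\sigma^C$. By (7), some eigenvalue exceeds $2+r/4$ only with probability $O(e^{-\sigma/4})$. So Lemma 6 shows that tame statistics have bounded moments.

The statistic $V/\log\sigma$ and the function $rf'$ are tame. If $Q$ is tame, so is $rQ'$. Lemma 6 and (8) also give $\|\operatorname{Re}\mathcal L(E)-\operatorname{Re}\mathcal L(z_-)\|_p\lesssim\sigma^{-20}$.

*Reduction to $V$.* Write $\operatorname{cum}$ for joint cumulants. By (15), $k_3$ is the third cumulant of $U_{\eta_+}$, up to $O(\sigma^{-3})$. By the last bound, we may replace $U_{\eta_+}$ by $V+P$.

Integration by parts gives $\mathbf E[(P-\mathbf EP)F]=\frac\alpha N\mathbf E\sum_j(1+\lambda_j/2)\partial_jF$. So, for fixed $\sigma$, every third cumulant of $P$ and $V$ that involves $P$ is $O(1/(Nr))=o(1)$. Thus
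$$k_3=\operatorname{cum}(V,V,V)+O(\sigma^{-3})+o(1).$$

*The loop equation for cumulants.* Let $X_j=X(Q_j)$ be tame. Take $F=\exp\sum t_jX_j$ in (5), divide by $\mathbf EF$, and differentiate in the $t_j$ at $0$. For $z\in[z_-,z_+]$ and $k\ge1$,
$$
\begin{aligned}
b\operatorname{cum}(D,X_1,\dots,X_k)={}&\mathbf 1_{k=1}\,b\,\mathcal C(D,X_1)-\frac1N\operatorname{cum}\big(D^2+(\alpha-1)D',X_1,\dots,X_k\big)\\
&+\frac\alpha N\sum_j\operatorname{cum}\Big(X\Big(\frac{Q_j'}{x-z}\Big),(X_i)_{i\ne j}\Big).
\end{aligned}\tag{26}
$$
The last two terms are $O(1/(Nr|z-2|))$, and $|b|\asymp|z-2|^{1/2}$. Integrating as in (25) gives
$$\operatorname{cum}(V,X_1,\dots,X_k)=\mathbf 1_{k=1}\,\mathcal C(V,X_1)+O(\sigma^{-3/2}). \tag{27}$$
The same bound shows that the endpoint term of (25) contributes $O(\sigma^{-13/2}\log^2\sigma)$ to $\operatorname{cum}(V,V,V)$.

Now use (26) with $X_1=X_2=V$, together with
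$$\operatorname{cum}(D^2,V,V)=2\operatorname{cum}(D,V)^2+2\,\mathbf ED\operatorname{cum}(D,V,V)+\operatorname{cum}(D,D,V,V).$$
Let $n(z)=\mathcal C(D(z),V)$. By (27),
$$Nb\operatorname{cum}(D,V,V)=-2n(z)^2+2\alpha\,\mathcal C\Big(X\Big(\frac{f'}{x-z}\Big),V\Big)+O\Big(\frac{\sigma^{-3/2}\log^2\sigma}{r|z-2|}\Big). \tag{28}$$
After division by $Nb$ and integration, the error term is $O(\sigma^{-3}\log^2\sigma)$.

*The main term.* Write $z=2+r\zeta^2$ and $w=2+r\omega^2$, with $\operatorname{Re}\zeta,\operatorname{Re}\omega>0$. As $N\to\infty$ we have $m(z)=-1+\sqrt r\,\zeta+O(r)$ and $dz/b=(1+o(1))\sqrt r\,d\zeta$. By (13),
$$r\,\mathcal C(D(z),\mathcal L(w))\to\frac\alpha{2\zeta(\zeta+\omega)}$$
locally uniformly. So $rn(z)$ converges to a holomorphic function $n_\sigma(\zeta)$.

Consider the sector $|\zeta|\ge\frac12$, $|\arg\zeta|\le\pi/3$. The points $z_+,\bar z_+$ have $|\omega|\asymp\sigma^5$, and contribute $O(|\zeta|^{-1}(|\zeta|+\sigma^5)^{-1})$ to $n_\sigma$. The points $z_-,\bar z_-$ have $\omega\to1$ as $\sigma\to\infty$. Hence $|n_\sigma(\zeta)|\lesssim|\zeta|^{-2}$ on the sector, and
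$$n_\sigma(\zeta)\to n_\infty(\zeta)=\frac\alpha{2\zeta(\zeta+1)} .$$

The form $\mathcal C(X(f'/(x-z)),V)$ is a combination of divided differences of $n$ between $z$ and the poles of $f'$. After multiplication by $r^2$, its limit in $N$ is $O(|\zeta|^{-2})$. As $\sigma\to\infty$, the poles $z_+,\bar z_+$ drop out and this limit tends to $(n_\infty(\zeta)-n_\infty(1))/(\zeta^2-1)$.

By (28) and dominated convergence, after moving the path of integration to $[1,\infty)$,
$$
\sigma^{3/2}\operatorname{cum}(V,V,V)\to2\int_1^\infty\Big[-n_\infty(\zeta)^2+\alpha\,\frac{n_\infty(\zeta)-n_\infty(1)}{\zeta^2-1}\Big]d\zeta=-2\int_1^\infty\frac{\alpha^2}{4\zeta^2}\,d\zeta=-\frac{\alpha^2}2. \qquad ∎
$$
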